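\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pack}{pack}
\DeclareMathOperator{\orth}{orth}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\title{Extremely lonely weak tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tiles and spectral sets tile their complements weakly. Kiss, Londner, Matolcsi and Somlai found a ``lonely'' weak tile in $\R^5$, which belongs to neither class. We show that, already in dimension one, a weak tile can be almost as far from both classes as an arbitrary set. For every $\eps>0$ there are arbitrarily large weak tiles $A\subset\Z$ which have packing density at most $|A|^{-1+\eps}$ and admit at most $|A|^{\eps}$ mutually orthogonal exponentials. Both exponents are best possible. The second bound can also be attained with a positive definite weak tiling, by a set of polynomially small packing density.
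\end{abstract}
\maketitle

\section{Introduction}

Fuglede \cite{fug} conjectured that a set in $\R^d$ has an orthogonal basis of exponentials exactly when it tiles by translations. Although the conjecture is false in general, the two properties have a common consequence, {\it weak tiling}, and for convex bodies this consequence is equivalent to both \cite{conv}. For general sets it is not: Kiss, Londner, Matolcsi and Somlai \cite{lonely} constructed a weak tile which is neither a tile nor spectral, and called it lonely.

\medskip

One may still hope that a weak tile must pack reasonably well, or must carry a reasonably large orthogonal system. In this paper we show that both hopes fail for one and the same set on the line, and that they fail by the largest possible power of its size.

\medskip

Section \ref{sec2} contains the definitions, the earlier results and our theorems. In Section \ref{sec3} we develop a method for producing weak tilings of cyclic groups, and in Section \ref{sec4} we construct the main example. Section \ref{sec5} deals with positive definite weak tilings and with the passage to $\R^d$.

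\section{Packing, orthogonality and weak tiling}\label{sec2}

A bounded measurable set $\Omega\subset\R^d$ is a {\it weak tile} if $1_\Omega\ast\mu=1_{\Omega^c}$ almost everywhere for some positive, locally finite measure $\mu$. For a finite subset $A$ of $\Z$ or of $\Z_N$, we call $h$ a {\it weak complement} of $A$ if
$$h\ge0,\qquad h(0)=1,\qquad 1_A\ast h=1,$$
and we call $A$ a weak tile if such an $h$ exists. If $h$ is also positive definite, one speaks of a {\it pd-tiling} \cite{kms}. We identify functions on $\Z_N$ with $N$-periodic functions on $\Z$.

\medskip

Tiles are obviously weak tiles, and so are spectral sets, by a theorem of Lev and Matolcsi \cite{conv}. Neither of these two classes contains the other \cite{tao, tnos}, even in the plane \cite{zhang}. Kolountzakis, Lev and Matolcsi \cite{weak} asked whether every weak tile belongs to one of them. The counterexample of \cite{lonely} is a pd-tile of a non-cyclic finite group, and leads to a union of unit cubes in $\R^5$.

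\medskip

Recently Fan and Kiss \cite{fk} found a lonely pd-tile in the cyclic group $\Z_{324000}$, which the lifting methods of \cite{tao, tnos} turn into a lonely weak tile on the line. Chen, Liu and Zheng \cite{clz} used their construction to give a pd-tile of $10800$ integers that does not tile $\Z$; they also refer to a non-tiling weak tile of $60$ integers. These results show that the three notions are different in dimension one. Our question is how different they can be.

\medskip

For a finite set $A\subset\Z$, let $\pack(A)$ be the supremum of the upper densities of unions of pairwise disjoint translates of $A$. Let $\orth(A)$ be the largest number of exponentials $e^{2\pi i\lambda x}$, $\lambda\in\R/\Z$, which are mutually orthogonal on $A$. Tiles have $\pack(A)=1$, and spectral sets have $\orth(A)=|A|$. At the other extreme, every nonempty set satisfies
\begin{equation}\label{trivial}
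\pack(A)\ge |A|^{-1},\qquad \orth(A)\ge 1.
\end{equation}
Indeed, if $A+U$ is a maximal packing, then $U+(A-A)=\Z$. Our main result says that the exponents in \eqref{trivial} cannot be improved for weak tiles.

\begin{theorem}\label{main}
For every $\eps>0$ there are arbitrarily large finite sets $A\subset\Z$ which have a periodic weak complement and satisfy
$$\pack(A)\le |A|^{-1+\eps},\qquad \orth(A)\le|A|^{\eps}.$$
\end{theorem}

The examples of \cite{lonely, fk} are pd-tiles. With this additional requirement we still obtain the optimal exponent for orthogonality.

\begin{theorem}\label{pd}
For every $\eps>0$ there is a $c>0$ such that there are arbitrarily large finite sets $A\subset\Z$ which have a periodic, positive definite weak complement and satisfy
$$\pack(A)\le |A|^{-c},\qquad \orth(A)\le|A|^{\eps}.$$
\end{theorem}

Our $c$ is small, and we do not know whether it can be taken close to $1$. By periodicity, both theorems also give examples in finite cyclic groups. In Euclidean space we get the following.

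\begin{corollary}\label{euclid}
For every $d\ge1$ and $\eps>0$ there are weak tiles $\Omega\subset\R^d$ of arbitrarily large volume, each a finite union of lattice unit cubes, such that every packing by translates of $\Omega$ has upper density at most $|\Omega|^{-1+\eps}$, and every orthogonal system of exponentials on $\Omega$ has at most $|\Omega|^\eps$ frequencies in each translate of $[0,1)^d$.
\end{corollary}

For comparison, a spectrum of $\Omega$ would have density $|\Omega|$ (see \cite{landau}).

\medskip

Our sets are built from layers, each of which is a tile, and all of which have the same weak complement. Such layering goes back to \cite{tnos}, and Fan and Kiss \cite{fk} use it with two tiles sharing a positive definite complement. The main new point is a way of providing large, prescribed families of tiles of a cyclic group with a common weak complement. It reduces this task to winning a finite game.

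\section{Tiles with a common weak complement}\label{sec3}

We write $\hat f(\chi)=\sum_x f(x)\chi(x)$, and $[\mathcal P]$ is $1$ or $0$ according as the statement $\mathcal P$ is true or false. We first set up a language for the digits of the elements of a cyclic group. It allows digits of non-integer size, which we need in intermediate steps.

\medskip

A {\it board} is a finite set $B$ of {\it cells}, divided into linearly ordered {\it columns}, in which every cell $e$ has a real weight $w_e>1$. For $X\subset B$ let $w(X)=\prod_{e\in X}w_e$, and let $\min X$ consist of the lowest cell of $X$ in each column that $X$ meets. A {\it position} is a set $Y\subset B$ which contains, with each cell, all cells below it. We put $\partial Y=\min(B\setminus Y)$.

A {\it family} is a finite list $(S_t)_{t\in T}$ of subsets of $B$, where $|T|\ge2$ and repetitions are allowed. A set $O\subset B$ is {\it blocking} if $\min O$ meets every $S_t$. A position $Y$ is {\it safe} if $\partial Y$ meets every $S_t$.

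\begin{definition}\label{sol}
A {\it solution} of the family is a real function $V$ on the positions, with $V(\emptyset)=1$, such that
\begin{enumerate}
\item[(a)] $w(Y)V(Y)$ is a nonnegative linear combination of the functions $[X\subset Y]$, $X\subset B$;
\item[(b)] $V(Y)=c_0+\sum_O c_O\,[Y\cap O=\emptyset]$, where $O$ runs over the blocking sets, and $c_0=1/w(S_t)$ for every $t$.
\end{enumerate}
The solution is {\it positive} if all $c_O$ can be chosen nonnegative.
\end{definition}

By M\"obius inversion, every function $V$ has unique expansions
\begin{equation}\label{munu}
w(Y)V(Y)=\sum_{X\subset Y}\mu(X),\qquad V(Y)=\sum_{X\supset Y}\nu(X),
\end{equation}
where $X$ runs over positions. In (a) we may replace $X$ by the least position containing it, so (a) says that $\mu\ge0$. Also, $[Y\cap O=\emptyset]=[Y\subset X]$ for the position $X$ with $\partial X=\min O$. Hence (b) says that $\nu(B)=1/w(S_t)$ and that $\nu$ is otherwise supported on safe positions. Positivity says that $\nu\ge0$.

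\medskip

A board is {\it arithmetic} if the weights in each column are powers of one prime, and different columns have different primes. Let then $N=w(B)$, and let $H_Y\le\Z_N$ be the subgroup of order $w(Y)$. For $x\in\Z_N$ let $\sigma(x)$ be the least position $Y$ with $x\in H_Y$. For a character $\chi$ let $\kappa(\chi)$ be the largest position $Y$ such that $\chi$ is trivial on $H_Y$. Put $g_e=N/\prod_{e'\le e}w_{e'}$, the product being taken in the column of $e$, and
\begin{equation}\label{std}
F_S=\sum_{e\in S}\{0,g_e,2g_e,\dots,(w_e-1)g_e\}\subset\Z \qquad (S\subset B).
\end{equation}
These are the standard tiles of \cite{cm}. The set $F_S$ has $w(S)$ elements, which are distinct modulo $N$. The Fourier transform of the summand belonging to $e$ vanishes exactly when $\chi(g_e)\ne1=\chi(g_e)^{w_e}$, that is, when $e\in\partial\kappa(\chi)$. Hence
\begin{equation}\label{zeros}
\hat 1_{F_S}(\chi)=0\iff \partial\kappa(\chi)\cap S\ne\emptyset .
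\end{equation}
All this remains true if $g_e$ is replaced by another generator of the same subgroup, and its coefficients by any $w_e$ consecutive integers.

As in \cite{func}, we work with {\it step functions}, by which we mean real linear combinations of the functions $1_{H_Y}$. For a step function $h$, let $V_h(Y)$ be the mean of $h$ on $H_Y$.

\begin{lemma}\label{dict}
On an arithmetic board, every real function on the positions has the form $V_h$. It is a solution if and only if $h$ is a weak complement of every $F_{S_t}$, and such a solution is positive if and only if $\hat h\ge0$.
\end{lemma}
\begin{proof}
The step functions are exactly the functions of $\sigma(x)$, and their Fourier transforms are functions of $\kappa(\chi)$. Every position occurs as a value of $\sigma$ and of $\kappa$. For $V=V_h$, the coefficients in \eqref{munu} are
$$\mu_h(X)=\sum_{\sigma(x)=X}h(x),\qquad \nu_h(X)=\frac1N\sum_{\kappa(\chi)=X}\hat h(\chi),$$
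the latter by Poisson summation. Thus $\mu_h$ can be prescribed arbitrarily, $V_h(\emptyset)=h(0)$, and (a) means $h\ge0$. By \eqref{zeros}, condition (b) is the Fourier transform of the equations $1_{F_{S_t}}\ast h=1$. Finally, $\nu_h\ge 0$ means $\hat h\ge0$.
\end{proof}

We use two operations on boards. Given boards $B_1,B_2$ with families indexed by the same set $T$, we {\it stack} them by placing each column of $B_2$ either on top of a column of $B_1$ (at most one on each) or on its own. The $t$-th set of the new family is the union of the two $t$-th sets. Secondly, if two consecutive cells of a column belong to the same sets $S_t$, we may {\it merge} them into one cell, multiplying their weights.

\begin{lemma}\label{stack}
Stacking and merging preserve the existence of a solution, and of a positive solution.
\end{lemma}
\begin{proof}
For stacking take $V(Y)=V_1(Y\cap B_1)V_2(Y\cap B_2)$ and multiply out the expansions (a) and (b). If $O_1\subset B_1$ and $O_2\subset B_2$ are blocking, then $O_1$, $O_2$ and $O_1\cup O_2$ are blocking on the new board, the last one because $\min(O_1\cup O_2)\supset\min O_1$. For merging, restrict $V$ to the positions containing both cells or neither, and replace each $X$ and $O$ by its image on the new board.
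\end{proof}

For a set $C$ of cells and a real number $\beta\ge2$, put
\begin{equation}\label{row1}
R_{C,\beta}(Y)=\beta^{-1}+(1-\beta^{-1})[Y\cap C=\emptyset].
\end{equation}
The binomial theorem gives
\begin{equation}\label{row2}
\beta^{|Y\cap C|}R_{C,\beta}(Y)=\sum_{X\subset C}\frac{(\beta-1)^{|X|}+(-1)^{|X|}(\beta-1)}{\beta}\,[X\subset Y],
\end{equation}
and all coefficients here are nonnegative. Consider a {\it row}: a board $C$ with a one-cell column for each $t\in T$, all of the same weight $\beta\ge2$, where $S_t$ consists of the $t$-th cell. By \eqref{row1} and \eqref{row2}, it has the positive solution $R_{C,\beta}$.

\medskip

To {\it pad} a family with weights $\lambda_t>1$ means to add, for each $t$, a new column with a single cell $z_t$ of weight $\lambda_t$, and to put $z_t$ into $S_t$ only. A padded board need not be arithmetic. The next lemma makes it arithmetic at a bounded cost.

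\begin{lemma}\label{circle}
Given $T$ and $\lambda_0$, there is an integer $N'$, whose prime factors can be taken as large as we please, with the following property. Let $B$ be an arithmetic board with $w(B)$ coprime to $N'$. Suppose that $w(S_t)$ does not depend on $t$, and that $(S_t)$ has a solution after padding with weights at most $\lambda_0$. Then there are an arithmetic board $B'$ with $w(B')=N'$, and sets $S'_t\subset B'$, such that $(S_t\cup S_t')$ has a solution on the disjoint union of $B$ and $B'$. It is positive if the given solution is.
\end{lemma}
\begin{proof}
By Definition \ref{sol}(b), all padding weights are equal to the same number $\lambda\le\lambda_0$. Let $M=|T|$, and choose distinct primes $\pi_1,\dots,\pi_{2M}\in[x,x^2]$, where $x$ is large. Take a circle made of consecutive arcs of lengths $a\log\pi_1,\dots,a\log\pi_{2M}$, where $a$ is a positive integer. Let $M$ runners, indexed by $T$, start at the initial points of the even-numbered arcs and run once around the circle at unit speed, all in the same direction. Their mutual distances are at least $2a\log x$, so two of them are never in the interior of the same arc.

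The moments at which some runner passes an endpoint divide the time into intervals, whose lengths are proportional to $a$. Fix $a$ so that all these lengths are at least $\log(2\lambda_0)$, and put $N'=\prod_j\pi_j^{aM}$. Divide the first interval once more, at time $\log\lambda$.

Now form a column for each arc. It has one cell for every time interval during which the arc is occupied, in chronological order. If the interval has length $\ell$ and the occupant is $t$, then the cell has weight $\exp(\ell)$ and belongs to $S'_t$ only. The cells of the first interval, together with $B$, form the padded board. The cells of each later interval form a row. By Lemma \ref{stack} the whole family has a solution, which is positive if the given one is. Finally, merge the cells which come from one runner's visit to one arc. The $j$-th column then consists of $M$ cells of weight $\pi_j^a$.
\end{proof}

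We come to the game. Suppose that every $S_t$ has $n$ cells. Two players build positions $\emptyset=X_0\subset X_1\subset\dots\subset X_{n-1}$. In round $j$ the attacker adds one cell of $\partial X_{j-1}$, and then the defender adds any cells she wishes, possibly none, to obtain a position $X_j$. We call the family {\it defensible} if she can ensure that $X_0,\dots,X_{n-1}$ are all safe. This notion does not involve the weights.

\begin{lemma}\label{game}
For every defensible family there is a constant $\lambda_0$ with the following property. Let $q\ge2$, assign distinct primes from $[q,2q]$ to the columns, and give each cell the prime of its column as its weight. Then the family has a solution after padding with weights at most $\lambda_0$.
\end{lemma}
\begin{proof}
Fix a winning strategy of the defender. For a position $Y$, let $\rho(Y)$ be the least $j\le n-1$ such that $Y\subset X_j$ in some play following this strategy, and let $\rho(Y)=n$ if there is no such $j$. Then $\rho$ is monotone, $\rho(\emptyset)=0$ and $\rho(B)=n$. Adding one cell to $Y\subset X_j$ increases $\rho$ by at most $1$, because that cell either lies in $X_j$ or can be played next. Let $\mathcal X$ consist of $B$ and the safe positions. Every position $Y$ is contained in some $\overline Y\in\mathcal X$ with $\rho(\overline Y)=\rho(Y)$.

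\medskip

We first construct a positive function whose Fourier transform has the right support. Let $\psi_X$ be the average of the characters with kernel $H_X$, and put
$$f=\sum_{X\in\mathcal X}\alpha_X\psi_X,\qquad \alpha_X=\eta^{|B\setminus X|}q^{-\rho(X)},\qquad \eta=\frac1{4|\mathcal X|}.$$
This is a step function, and $V_f(Y)=\sum_{X\in\mathcal X}\alpha_X[Y\subset X]$, with constant term $\alpha_B=q^{-n}$.

Let $\sigma(x)=Y$, and let $\alpha$ be the largest $\alpha_X$ with $Y\subset X\in\mathcal X$. For these $X$ we have $\psi_X(x)=1$. If instead $|Y\setminus X|=j\ge1$, then $\psi_X(x)$ is the average of the primitive roots of unity of order $w(Y\setminus X)$. Their sum is $0$ or $\pm1$, so $|\psi_X(x)|\le(2/q)^j$. The position $X'=\overline{X\cup Y}$ has at least $j$ more cells than $X$, and $\rho(X')\le\rho(X)+j$. Therefore $\alpha_X|\psi_X(x)|\le(2\eta)^j\alpha_{X'}\le2\eta\alpha$. Summing over $X$, we get
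\begin{equation}\label{flow}
f(x)\ge\alpha/2\ge\alpha_{\overline Y}/2\ge C_0^{-1}q^{-\rho(\sigma(x))},\qquad C_0=2\eta^{-|B|}.
\end{equation}

\medskip

Next we show that each single $F_{S_t}$ has a weak complement $h_t\le C_0f$. Build a chain of positions $\emptyset=Y_0\subset Y_1\subset\dots\subset Y_{|B|}=B$ by adding one cell $e_l$ at a time. If $\partial Y_{l-1}$ meets $S_t$, take $e_l$ from the intersection. Otherwise $Y_{l-1}\notin\mathcal X$, and we take $e_l\in\partial Y_{l-1}\cap\overline{Y_{l-1}}$, which leaves $\rho$ unchanged. Since $\rho(B)=n=|S_t|$, every step of the first kind increases $\rho$ by $1$. So $\rho(Y_l)=|Y_l\cap S_t|$ for all $l$. Put
$$h_t=\delta_0+\sum_{l:\ e_l\notin S_t}\frac{1_{H_{Y_l}}-1_{H_{Y_{l-1}}}}{w(Y_l\cap S_t)}.$$
By induction on $l$, the part of this sum up to index $l$, convolved with the indicator function of $F_{Y_l\cap S_t}$, equals $1_{H_{Y_l}}$. Indeed, if $e_l\in S_t$, then the new summand in \eqref{std} is a transversal of $H_{Y_{l-1}}$ in $H_{Y_l}$. If $e_l\notin S_t$, then $F_{Y_l\cap S_t}\subset H_{Y_{l-1}}$, and the new term of $h_t$ contributes $1_{H_{Y_l}}-1_{H_{Y_{l-1}}}$. Hence $h_t$ is a weak complement of $F_{S_t}$. For $x\in H_{Y_l}\setminus H_{Y_{l-1}}$ we have $h_t(x)\le q^{-\rho(Y_l)}\le q^{-\rho(\sigma(x))}$. So \eqref{flow} gives
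\begin{equation}\label{dom}
\delta_0\le h_t\le C_0f.
\end{equation}

\medskip

Finally, let $\lambda_0=2^{(n+1)|T|}C_0$, and pad with the weights $\lambda_t=\lambda_0q^n/w(S_t)\in[2^{-n}\lambda_0,\lambda_0]$. A position of the padded board is a pair $(Y,J)$, where $J\subset T$ records the cells $z_t$ that are present. Define
$$V(Y,J)=\begin{cases}V_{\delta_0}(Y)&\text{if } J=\emptyset,\\ V_{h_t}(Y)/\lambda_t&\text{if } J=\{t\},\\ V_f(Y)/\lambda_0&\text{if } |J|\ge2.\end{cases}$$
Then $V(\emptyset,\emptyset)=1$, and for a suitable function $U$ we have
$$V(Y,J)=\frac{V_f(Y)}{\lambda_0}+\sum_{t}\Big(\frac{V_{h_t}(Y)}{\lambda_t}-\frac{V_f(Y)}{\lambda_0}\Big)[J\subset\{t\}]+U(Y)[J=\emptyset].$$
The first term has the form (b), with the correct constant $1/(\lambda_0q^n)$. In the $t$-th parenthesis the constants cancel, leaving a combination of functions $[Y\cap O=\emptyset]$ for which $\min O$ meets $S_t$. The factor $[J\subset\{t\}]$ adds all $z_s$ with $s\ne t$ to $O$, and so makes it blocking. The last term involves only sets containing every $z_t$, and these are blocking too. This proves (b).

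The coefficient $\mu$ of $V$ in \eqref{munu} is
$$\mu(Y,J)=\sum_{I\subset J}(-1)^{|J\setminus I|}\mu^I(Y),$$
where $\mu^\emptyset=\mu_{\delta_0}$, $\mu^{\{t\}}=\mu_{h_t}$, and $\mu^I=\lambda_0^{-1}\big(\prod_{t\in I}\lambda_t\big)\mu_f$ for $|I|\ge2$. For $|J|\le1$ it is nonnegative by \eqref{dom}. For $|J|\ge2$, the term $I=J$ is at least $2^{-n|J|}\lambda_0^{|J|-1}\mu_f(Y)$. By \eqref{dom}, each of the other terms has absolute value at most $C_0\lambda_0^{|J|-2}\mu_f(Y)$. Our choice of $\lambda_0$ gives $\mu\ge0$, which is (a).
\end{proof}

The last lemma of this section assembles many sets into one. A {\it common orthogonal set} for a collection of subsets of $\Z_N$ is a set of characters of $\Z_N$ which are mutually orthogonal on each of these subsets.

\begin{lemma}\label{layers}
Let $F_1,\dots,F_R\subset\Z$ have a common $N$-periodic weak complement $h$, and let $|F_1|\ge3$. Suppose that their common orthogonal sets have at most $\omega$ elements. Then there are a positive integer $r\le CR$ and a set $A\subset\Z$ of size $r|F_1|$ such that $A$ contains a translate of each dilate $rF_i$, and $\orth(A)\le CR\omega$. The set $A$ has a periodic weak complement, which is positive definite if $h$ is. Here $C$ depends only on the number $\tau$ of divisors of $N$.
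\end{lemma}
\begin{proof}
All $F_i$ have the same size, namely the reciprocal of the mean of $h$. By Bertrand's postulate there is a prime $r\nmid N$ with $(\tau+1)R<r\le2^\tau(\tau+1)R$. Choose $b_2,\dots,b_R$ uniformly and independently from $\{1,\dots,\tau+1\}$, and put $b_1=r-b_2-\dots-b_R\ge2$. If the numbers $\hat1_{F_i}(\chi)$ are not all zero, then $\sum_ib_i\hat1_{F_i}(\chi)$ is a nonzero affine function of $b_2,\dots,b_R$, so it vanishes with probability at most $1/(\tau+1)$. By Galois conjugation only one character of each order has to be considered. We can therefore fix the $b_i$ so that this sum vanishes only at the common zeros of the $\hat1_{F_i}$.

List the sets as $F_{i(0)},\dots,F_{i(r-1)}$, with $F_i$ occurring $b_i$ times, and put
$$A_0=\bigcup_{j=0}^{r-1}\big(Nj+rF_{i(j)}\big).$$
The layers lie in different classes modulo $r$. So the function equal to $h(x/r)$ on $r\Z$, and to $0$ elsewhere, is an $rN$-periodic weak complement of $A_0$. It is positive definite if $h$ is.

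Identify the exponential $x\mapsto z^x$ with the point $z$ of the unit circle. If $z^N=1$, then $\sum_{a\in A_0}z^a=\sum_ib_i\sum_{x\in F_i}z^{rx}$. Hence an orthogonal system on $A_0$ has at most $\omega$ members in each coset of the group of $N$-th roots of unity. This fact and the weak complement are unaffected if we move points of $A_0$ by multiples of $rN$. We will move three points in one of the copies of $F_1$, so that the resulting set $A$ has the following property:
\begin{equation}\label{torsion}
\text{if $|z|=1$ and $\textstyle\sum_{a\in A}z^a=0$, then $z^{rN}$ has finite order at most $13\tau$.}
\end{equation}
An orthogonal system on $A$ then meets at most $r(13\tau)^2$ cosets, and the lemma follows.

Move the three points by $rNn_1$, $rNn_2$, $rNn_3$, where the $n_i$ are independent and uniform in $\{0,\dots,D-1\}$, and let $D\to\infty$. Let $z$ have finite order $\ell$, and let $d$ be the order of $z^{rN}$. The vanishing of the sum in \eqref{torsion} is an equation $\zeta_1+\zeta_2=c-\zeta_3$, where $c$ is fixed and the $\zeta_i$ are independent and of modulus $1$. Each $\zeta_i$ takes any given value with probability at most $\xi=1/d+1/D$. A nonzero number is a sum of two unimodular numbers in at most two ways. Treating the case $\zeta_3=c$ separately, we see that the equation has probability at most $3\xi^2\le6/d^2+6/D^2$. Again one $z$ of each order suffices. Only orders with $\varphi(\ell)=O(D)$ can occur, and there are $o(D^2)$ of them. Each $d$ comes from at most $2\tau$ orders $\ell$. So the probability that \eqref{torsion} fails at some root of unity is at most $12\tau\sum_{d>13\tau}d^{-2}+o(1)<1$. Fix a good choice.

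Now move one of the three points once more, from $a$ to $a+rNn$. The sum becomes $Q(z)+z^{a+rNn}$, where $Q$ does not depend on $n$ and has at least two terms. Its zeros on the unit circle lie in the finite set where $|Q|=1$. A point of this set which is not a root of unity is a zero for at most one $n$. Take for $n$ a large common multiple of the orders of the other points of this set. Then \eqref{torsion} holds.
\end{proof}

\section{An extremely lonely weak tile}\label{sec4}

The obstruction to orthogonality will come from information theory. We use standard matroid terminology \cite{oxley}, and write $\En$ for the entropy of random variables with finitely many values.

\begin{lemma}\label{matroid}
Let $j\ge1$, $n=4^j$ and $\theta=(43/44)^j$. There is a loopless matroid of rank $n$ on a set $E$ of $8^j$ elements with the following property. Let $(\xi_v)_{v\in E}$ be random variables with $\En(\xi_v)\le L$, such that $\xi_v$ is a function of $\xi_I=(\xi_u)_{u\in I}$ whenever $v\in\cl(I)$. Then $\En(\xi_E)\le\theta nL$.
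\end{lemma}

The case $j=1$ is essentially due to Abo Khamis, Ngo and Suciu \cite{ans}; see also \cite[Section 5.3]{suciu}. Amplifying such a gap by a product construction is an idea familiar from network coding \cite{bkl}.

\begin{proof}
For $j=1$ take the V\'amos matroid. It has rank $4$, and its ground set consists of four pairs $a,b,c,d$. The dependent sets of size at most $4$ are $ac$, $ad$, $bc$, $bd$ and $cd$. The inequality of Zhang and Yeung \cite{zy} states that any four random variables satisfy
$$2I(c;d)\le I(a;b)+I(a;cd)+3I(c;d\mid a)+I(c;d\mid b),$$
where $I(\cdot\,;\cdot)$ is mutual information. In terms of entropies it reads
\begin{multline*}
\En(a)+2\En(c)+2\En(d)+\En(ab)+4\En(acd)+\En(bcd)\\
\le3\En(ac)+3\En(ad)+3\En(cd)+\En(bc)+\En(bd).
\end{multline*}
Apply it to the variables belonging to the four pairs, and let $H=\En(\xi_E)$. The sets on the right have rank $3$, hence entropy at most $3L$. The sets $ab$, $acd$ and $bcd$ are spanning, hence have entropy $H$. Each pair extends to a basis, hence has entropy at least $H-2L$. Thus $11H-10L\le33L$, as required.

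For the induction step, let $(E_i,\rk_i)$, $i=1,2$, have the stated property with parameters $n_i,\theta_i$. For $Y\subset E_1\times E_2$, with fibres $Y_v\subset E_2$, define
$$\rk(Y)=\min_{X\subset E_1}\Big(n_2\rk_1(X)+\sum_{v\notin X}\rk_2(Y_v)\Big).$$
The expression in parentheses is submodular in the pair $(X,Y)$, because $\rk_1$ is submodular and $\rk_2$ is submodular and monotone. So $\rk$ is submodular. It vanishes at $\emptyset$, and adding an element increases it by $0$ or $1$. Thus it is the rank function of a matroid. It agrees with $\rk_2$ on each fibre, and $\rk(X\times E_2)=n_2\rk_1(X)$. By the first fact, the variables of one fibre have joint entropy at most $\theta_2n_2L$. By the second, these joint variables satisfy the hypothesis for $E_1$. Hence the total entropy is at most $\theta_1\theta_2n_1n_2L$.
\end{proof}

Fix such a matroid. We define a board, called the {\it block}, with $k=|E|+(n-1)+2^{n-1}$ columns. Each column has $n$ cells, numbered $1,\dots,n$ from the bottom. There is a {\it matroid column} for each $v\in E$, there are $n-1$ {\it packing columns}, and there is a {\it key column} for each $s\in\{1,2\}^{n-1}$. The family on the block consists of the following $n$-element sets.
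\begin{enumerate}
\item[(I)] Each full column.
\item[(II)] For each independent set $I\subset E$ and each $v\in\cl(I)\setminus I$: the bottom cells of the columns in $I$, together with the cells $2,\dots,n-|I|+1$ of column $v$.
\item[(III)] For each $s\in\{1,2\}^{n-1}$: the bottom cell of the key column $s$, together with cell $s_i$ of the $i$-th packing column, $1\le i\le n-1$.
\end{enumerate}
The sets of types I and II will limit orthogonality, and those of type III will limit packing.

\begin{lemma}\label{defend}
This family is defensible.
\end{lemma}
\begin{proof}
Let $D\subset E$ be the set of matroid columns whose bottom cell has been played by the attacker. The defender always adds the bottom cells of all columns in $\cl(D)$. When the attacker plays the bottom cell of the key column $s$, she appoints a fresh packing column $i$ as the guard of $s$, and fills it to height $s_i-1$. Here a column is fresh if it has been neither played in nor appointed. When the attacker plays in the guard of $s$, she appoints a new guard of $s$ in the same way. Each of the $n-1$ rounds uses up at most one fresh column, so this is always possible.

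No column grows by more than one cell in a round. So no column is ever full, and $\partial X_j$ meets the sets of type I. It meets the set of type III belonging to $s$ either in the key column or in the guard.

Consider the set of type II belonging to $(I,v)$. If some column of $I$ is empty, its bottom cell lies in $\partial X_j$. Otherwise $I\subset\cl(D)$, so $|D|\ge|I|$ and $v\in\cl(D)$. The height of column $v$ is then at least $1$ and at most $1+(n-1-|D|)\le n-|I|$. Its next cell therefore belongs to our set.
\end{proof}

From now on $q\to\infty$, and implied constants may depend on the matroid, but not on $q$. Choose $k$ distinct primes in $[q,2q]$. For each of the $k!$ ways of assigning them to the columns of the block, take a copy of the block with these weights, and call it a {\it storey}. Stack the storeys in any order, matching columns with equal primes. We obtain an arithmetic board $B$ with $k$ columns of height
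$$m=n\cdot k!.$$

Choose a member of the block family in each storey. Call the choice {\it balanced} if the union of the chosen sets has the same number of cells in each column of $B$. For instance, choosing the same member in every storey is balanced. Let $T$ be the set of balanced choices, and let $S_t$ be the union belonging to $t$. Then $|S_t|=m$, and $w(S_t)$ does not depend on $t$.

In each storey the chosen sets, indexed by $T$, form a defensible family. Apply Lemma \ref{game} to each storey and stack the padded storeys, putting the padding cells of each $t$ into one column. After merging these cells we see that $(S_t)$ has a solution after padding with bounded weights. Lemmas \ref{circle} and \ref{dict} now give a fixed integer $N'$ and a common weak complement $h$ of the sets $F_t$ in $\Z_N$, where
\begin{equation}\label{system}
N=w(B)N',\qquad F_t=F_{S_t\cup S'_t},\qquad q^m\le|F_t|\ll q^m.
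\end{equation}
Neither $|T|$ nor the number of divisors of $N$ depends on $q$.

\begin{lemma}\label{orth}
A common orthogonal set for the sets $F_t$ has at most $N'(2q)^{\theta m}$ elements.
\end{lemma}
\begin{proof}
Identify $a\in\Z_N$ with the character $\chi_a(x)=e^{2\pi iax/N}$. It is trivial on the subgroup of order $d$ exactly when $d\mid a$. It suffices to show that $|\Lambda|\le(2q)^{\theta m}$ for a common orthogonal set $\Lambda$ contained in one class modulo $N'$. Write the last $m$ digits of $a$ in base $p$ into the column of $B$ with prime $p$, with the least significant digit at the bottom. For distinct $a,a'\in\Lambda$, the set $Z=\partial\kappa(\chi_{a-a'})$ consists of the lowest cells, column by column, in which their digits differ. By \eqref{zeros} it meets every $S_t$.

We claim that $Z$ lies in a single storey. Otherwise each storey meeting $Z$ contains fewer than $k$ cells of $Z$, so it contains a set of type I disjoint from $Z$. There are at most $k$ such storeys. Since $k\le(k-1)!$, these sets extend to a choice of sets of type I in which every prime is used $(k-1)!$ times. This choice is balanced and avoids $Z$, a contradiction. Considering the constant choices, we see moreover that $Z$ meets every member of the block family in its storey.

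Fix a storey, and fix the digits in all lower storeys. Let $W$ be the set of digit patterns in our storey that occur among the corresponding elements of $\Lambda$. Suppose that two distinct patterns in $W$ agree in the bottom cells of an independent set $I$, and let $v\in\cl(I)\setminus I$. By the claim, their lowest difference in column $v$ is in one of the cells $2,\dots,n-|I|+1$. In particular, they agree in the bottom cell of $v$, and $|I|<n$.

Let $\xi_v$ be the bottom digit in column $v$ of a uniformly random element of $W$. We have shown that these variables satisfy the hypothesis of Lemma \ref{matroid} with $L=\log 2q$. Taking for $I$ a basis, we also see that they determine the pattern. Hence $|W|\le(2q)^{\theta n}$. Multiplying over the $k!$ storeys finishes the proof.
\end{proof}

Next we modify the tiles $F_t$ so as to enlarge their difference sets.

\begin{lemma}\label{clique}
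There are a set $K\subset\Z$ with $|K|\gg q^{2m-2m/n}$, and $O(q^{3k})$ sets $F\subset\Z$ with weak complement $h$, such that the difference sets $F-F$ together cover $K-K$.
\end{lemma}
\begin{proof}
Call the cells $1$ and $2$ of a packing column of a storey a {\it pair}. There are $(n-1)k!=m-m/n$ pairs. Let $K$ consist of the sums $\sum u_eg_e$ over the cells of all pairs, with integer coefficients $0\le u_e<q/4$. These sums are distinct, so $K$ has the stated size.

Let $z=\sum d_eg_e\in K-K$, where $|d_e|<q/4$, and let $z_p$ be the part of this sum coming from the column with prime $p$. Let $s(p)\in\{1,2\}$ be the number, within its pair, of the highest cell of this column with $d_e\ne0$; put $s(p)=1$ if there is no such cell. In each storey choose the set of type III for which $s_i=s(p)$, where $p$ is the prime of the $i$-th packing column.

This choice $t$ is balanced. Indeed, every prime receives $(n-1)(k-1)!$ cells from the pairs. Among the storeys with a given assignment of primes to the packing columns, the chosen key column is always the same, and each remaining prime is assigned to it equally often. Since all primes are left out of equally many such assignments, they also receive equally many key cells.

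Fix $p$ with $z_p\ne0$. Number the pairs of its column from the bottom, and write the $l$-th pair as $\{c_l,c'_l\}$, where $c_l\in S_t$. The highest cell with a nonzero coefficient is $c_j$ for some $j$. Omitting all terms that involve $c'_0$, put
$$y=d_{c_j}g_{c_j}+d_{c'_j}g_{c'_j}+d_{c'_{j-1}}g_{c'_{j-1}}.$$
Then $y$ generates the same subgroup of $\Z_N$ as $g_{c_j}$, and in $\Z$ we have
\begin{equation}\label{diff}
z_p=y+\sum_{l=2}^{j-1}d_{c'_{l-1}}\big(g_{c_l}+g_{c'_{l-1}}\big)-\sum_{l=1}^{j-1}\big(d_{c'_{l-1}}-d_{c_l}\big)g_{c_l}.
\end{equation}
Let $P$ be the set of sums $\sum u_eg_e$ over the cells $e\in S_t$ below $c_j$, with $|u_e|<p/2$. Define $P'$ in the same way, but with $g_{c_l}$ replaced by $g_{c_l}+g_{c'_{l-1}}$ for $2\le l<j$; this element generates the same subgroup. Put
$$Q_p=(y+P')\cup\bigcup_{0\le u<p,\ u\ne1}(uy+P).$$
By \eqref{diff}, $z_p\in Q_p-Q_p$. If $\partial\kappa(\chi)$ contains a cell of $S_t$ below $c_j$, then $\hat1_P(\chi)=\hat1_{P'}(\chi)=0$. If it contains $c_j$, then $\chi$ is trivial on $P$ and $P'$, and $\chi(y)$ is a primitive $p$-th root of unity. In both cases $\hat1_{Q_p}(\chi)=0$.

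For each $p$ with $z_p\ne0$, replace the summands of $F_t$ in \eqref{std} that belong to cells $e\le c_j$ by the single summand $Q_p$. The resulting set $F$ has $|F_t|$ elements, distinct modulo $N$, and $\hat1_F$ vanishes wherever $\hat1_{F_t}$ does. So $h$ is a weak complement of $F$, and $z\in F-F$. Finally, $F$ is determined by $j$, $s(p)$ and three coefficients for each $p$, so there are $O(q^{3k})$ such sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{layers} to the sets $F_t$ together with the sets of Lemma \ref{clique}. We get a set $A$ with a periodic weak complement, and $q^m\le|A|\ll q^{m+3k}$. Note that $6k\le k!=m/n$. By Lemma \ref{orth},
$$\orth(A)\ll q^{\theta m+3k}\le|A|^{\theta+1/n}.$$
Also $A-A\supset rK-rK$. So if the translates of $A$ by some set are disjoint, then so are the translates of $rK$ by that set. Hence
$$\pack(A)\le\frac{|A|}{|K|}=\frac1{|A|}\cdot\frac{|A|^2}{|K|}\ll\frac{q^{6k+2m/n}}{|A|}\le|A|^{-1+3/n}.$$
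Choose the matroid so that $\theta+3/n<\eps$, and let $q\to\infty$.
\end{proof}

\section{Positive definite and Euclidean examples}\label{sec5}

In this section the block consists of the matroid columns only, with the sets of types I and II, so $k=|E|$. We replace Lemma \ref{game} by an explicit formula.

\begin{lemma}\label{positive}
Assign distinct primes from $[q,2q]$ to the columns of this block, where $q$ is large. Then every family $(S_t)$ of sets of types I and II has a positive solution after padding with weights at most $4^{kn}$.
\end{lemma}
\begin{proof}
Identify $E$ with the set of bottom cells. The formula
$$\rho(X)=\min\{n,\ \rk(X\cap E)+|X\setminus E|\}$$
defines a matroid of rank $n$ on the cells of the block. The complement of any proper flat $\Phi$ is blocking. Indeed, $\rho(\Phi)<n$, so $\Phi$ contains no full column. If $\Phi$ contains an independent set $I\subset E$, and $v\in\cl(I)\setminus I$, then $\Phi$ contains the bottom cell of $v$, but not all of the next $n-|I|$ cells.

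Put $u=q/2$. By M\"obius inversion on all subsets of the block,
$$u^{|Y|-\rho(Y)}=\sum_Xa_X[X\subset Y],\qquad u^{-\rho(Y)}=\sum_\Phi b_\Phi[Y\subset\Phi],$$
where
$$a_X=\sum_{Z\subset X}(-1)^{|X\setminus Z|}u^{|Z|-\rho(Z)},\qquad b_\Phi=\sum_{Z\supset\Phi}(-1)^{|Z\setminus\Phi|}u^{-\rho(Z)}.$$
If some element of $X$ is not spanned by the others, the terms of $a_X$ cancel in pairs. Otherwise the term $Z=X$ has strictly the largest exponent, so $a_X>0$ for large $u$. In the same way, $b_\Phi=0$ if $\Phi$ is not a flat, and $b_\Phi>0$ if it is.

Let $\beta_e=w_e/u\in[2,4]$, and pad with the weights $\lambda_t=\prod_{e\notin S_t}\beta_e$. For each cell $e$ of the block put $C_e=\{e\}\cup\{z_t:e\notin S_t\}$. For a position $Y$ of the padded board, whose part in the block is $Y_0$, define
$$V(Y)=u^{-\rho(Y_0)}\prod_eR_{C_e,\beta_e}(Y).$$
We have $w(Y)=u^{|Y_0|}\prod_e\beta_e^{|Y\cap C_e|}$, so (a) follows from $a_X\ge0$ and \eqref{row2}.

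By \eqref{row1}, $V$ is a nonnegative combination of the functions $[Y\cap O=\emptyset]$ with $O=\Phi^c\cup\bigcup_{e\in J}C_e$. Here $\Phi^c$ is the complement of a flat in the block, and $J$ is a set of cells of the block. The empty set $O$ has coefficient $u^{-n}\prod_e\beta_e^{-1}=1/(w(S_t)\lambda_t)$, as required. Let $O\ne\emptyset$, and fix $t$. If $J\not\subset S_t$, then $z_t\in\min O$. If $J\subset S_t$ and $\Phi$ is proper, take a column whose lowest cell outside $\Phi$ is in $S_t$. The lowest cell of $O$ in this column is that cell or a cell of $J$, so it lies in $S_t$. In the remaining case $\Phi^c=\emptyset\ne J\subset S_t$, and $\min J\subset\min O\cap S_t$. Thus $O$ is blocking.
\end{proof}

Stacking the $k!$ storeys as before, we obtain sets $F_t$ as in \eqref{system}, now with a positive definite common weak complement $h$. We take $N'$ odd. The proof of Lemma \ref{orth} used only types I and II, so the common orthogonal sets have size at most $\omega\ll q^{\theta m}$. Passing to the dual group turns this into a bound on packings.

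\begin{lemma}\label{dual}
For large $q$ there are a prime $r\in(N^3,2N^3]$ and a set $A^*\subset\Z$, with a positive definite weak complement of period $2rN$, such that $\pack(A^*)\le2\omega/|F_t|$.
\end{lemma}
\begin{proof}
Splitting the cells of $B'$ into cells of prime weight does not change the sets $F_t$, so we assume that all weights are primes. The function $h^*=|F_t|\hat h/N$ on the dual group is nonnegative and positive definite. It equals $1$ at the trivial character, and its sum is $|F_t|$. Let $\Delta$ be the set of characters at which some $\hat1_{F_t}$ is nonzero.

Let $\chi\in\Delta$, and choose $t$ such that $S=S_t\cup S_t'$ is disjoint from $\partial\kappa(\chi)$. For each cell $e\notin S$ choose a character $\gamma_e$ with $\partial\kappa(\gamma_e)=\{e\}$. For $e\in\partial\kappa(\chi)$ we take the corresponding primary component of $\chi$. Let $\Gamma_\chi$ consist of the products $\prod_{e\notin S}\gamma_e^{u_e}$ with $0\le u_e<w_e$. It contains $\chi$ and the trivial character. If $\gamma$ is the quotient of two such products with different exponents, then $\partial\kappa(\gamma)$ is nonempty and disjoint from $S$, so $h^*(\gamma)=0$ by \eqref{zeros}. Hence $|\Gamma_\chi|=N/|F_t|$, and
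$$\frac1N\sum_{x\in\Z_N}|\hat1_{\Gamma_\chi}(x)|^2\,\widehat{h^*}(x)=\sum_{\gamma,\gamma'\in\Gamma_\chi}h^*(\gamma/\gamma')=|\Gamma_\chi|.$$
All terms on the left are nonnegative, and $x=0$ alone contributes $|\Gamma_\chi|$. So the other terms vanish (this is the equality case of Delsarte's bound), and $h^*$ is a weak complement of $\Gamma_\chi$.

Identify the dual group with $\Z_N$, and take a prime $r$ in the stated range. Give each $j\in\Z_r$ a colour $\chi(j)\in\Delta$, so that the difference set of every colour class is $\Z_r$. A random colouring fails with probability at most $Nr(1-N^{-2})^{(r-1)/2}<1$. With $L=rN$, the set
$$A_0=\bigcup_{j\in\Z_r}\Gamma_{\chi(j)}\times\{j\}\subset\Z_N\times\Z_r\cong\Z_L$$
has the positive definite weak complement $h^*\otimes\delta_0$. Since $A_0-A_0\supset\Delta\times\Z_r$, at most $\omega$ translates of $A_0$ can be pairwise disjoint.

Represent $A_0$ in $\{0,\dots,L-1\}$, and put $A^*=A_0\cup(A_0+L)$. Modulo $2L$ this set is $A_0\times\Z_2$, so it has a positive definite weak complement of period $2L$. Its difference set contains every integer in $(-L,L)$ that is congruent modulo $L$ to an element of $A_0-A_0$. So a packing by $A^*$ has at most $\omega$ translation vectors among any $L$ consecutive integers. Thus $\pack(A^*)\le\omega|A^*|/L=2\omega/|F_t|$.
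\end{proof}

\begin{proof}[Proof of Theorem \ref{pd}]
We run the construction twice, with the same matroid and with coprime odd values of $N'$. The first run uses $q$, and gives $N$, $F_t$ and $h$. The second run uses $q^{1/(5km)}$ in place of $q$, so its modulus is $O(q^{1/5})$. For large $q$, Lemma \ref{dual} then gives a set $A^*$ with a positive definite weak complement $h_1$ of period $N_1<q$, such that
$$\pack(A^*)\ll q^{-(1-\theta)/(5k)}.$$
The integer $N_1$ is coprime to $N$ and has boundedly many divisors.

The sets $\tilde F_t=N_1F_t+NA^*$ have a common positive definite weak complement modulo $NN_1$, whose value at $N_1x+Ny$ is $h(x)h_1(y)$. Sorting characters by their restriction to the subgroup of order $N_1$, we see that their common orthogonal sets have $O(N_1q^{\theta m})$ elements. Apply Lemma \ref{layers} to these boundedly many sets. It gives a set $A$ with a periodic, positive definite weak complement, such that
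$$q^m\le|A|\ll q^{m+1},\qquad\orth(A)\ll q^{\theta m+1}.$$
A fraction $1/r\gg1$ of $A$ is a translate of $r\tilde F_t$, which is a disjoint union of translates of $rNA^*$. Dilation does not change the packing density, so $\pack(A)\le r\pack(A^*)$. It remains to choose the matroid so that $\theta+1/m<\eps$, to take $0<c<(1-\theta)/(5k(m+1))$, and to let $q\to\infty$.
\end{proof}

We end with the passage to Euclidean space.

\begin{proof}[Proof of Corollary \ref{euclid}]
Let $A$ be given by Theorem \ref{main}, with weak complement $h$, and put $\Omega=(A+[0,1))\times[0,1)^{d-1}$. Then $|\Omega|=|A|$, and $\Omega$ tiles its complement weakly with the measure $\sum_{x\in\Z^d\setminus\{0\}}h(x_1)\delta_x$.

A packing by $\Omega$ induces a packing by $A$ on almost every translate of $\Z\times\{0\}$. A packing by $A$ covers at most a fraction $\pack(A)+o(1)$ of a long interval, uniformly over all packings, because its part inside the interval can be repeated periodically. The density bound now follows from Fubini's theorem.

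Two frequencies in one translate of $[0,1)^d$ differ by a vector in $(-1,1)^d$, where the Fourier transform of the unit cube has no zeros. If they are orthogonal on $\Omega$, then their first coordinates must be orthogonal on $A$. So such a cube contains at most $\orth(A)$ frequencies of an orthogonal system.
\end{proof}

\end{document}
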